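\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Coefficients oscillating in the unknown]{Stochastic homogenization of divergence form equations with coefficients oscillating in the unknown}
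\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic homogenization, quasilinear elliptic equation, maximal monotone graph, Kato inequality.}
\subjclass[2020]{35B27, 35J62, 47H05, 60K37.}

\begin{abstract}
The classical homogenization theory for quasilinear equations in divergence form needs coefficients that are equicontinuous in the unknown. This property is lost for the equation $-\dv a(x/\eps,u/\eps,\nabla u,\omega)=f$, which is in general neither variational nor monotone. We prove that it homogenizes almost surely, in every dimension, when the medium is stationary in $(x,u)$ and is generated locally in $x$ by independent random variables. No periodicity or mixing in the unknown is assumed. The effective relation between gradient and flux is a deterministic maximal monotone graph. The proof combines Kato's inequality with a concentration estimate for Neumann problems, which in dimension two rests on the infinite $2$-variation of Brownian motion. An example shows that independence cannot be replaced by ergodicity.
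\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the equations
\begin{equation}\label{eq:E}\tag{E$_\eps$}
-\dv a\Big(\frac x\eps,\frac{u^\eps}\eps,\nabla u^\eps\Big)=f\qquad\text{in }U\subset\R^d,
\end{equation}
where $\eps>0$ and the flux $a(y,s,\xi)$ is uniformly elliptic in $\xi$, Lipschitz in $s$, and measurable in $y$. The model case is $a(y,s,\xi)=A(y,s)\xi$. The medium fills $\R^{d+1}$, and the equation reads it along the graph of the solution. One may think of a surface that relaxes by diffusion, at a rate depending on the material it currently exposes.

Energy estimates make the solutions $u^\eps$ and their fluxes weakly precompact. We say that \eqref{eq:E} \emph{homogenizes} if there is a maximal monotone graph $\G\subset\R^d\times\R^d$, the \emph{effective law}, such that every weak limit $u$ of solutions and the corresponding weak limit $\sigma$ of fluxes satisfy
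\begin{equation}\label{eq:law}
(\nabla u,\sigma)\in\G\qquad\text{a.e.\ in }U.
\end{equation}
The graph must not depend on the domain, the data, or the sequence $\eps\to0$; see Definition~\ref{def:hom}.

When $a$ does not depend on $s$, the subject is classical. We refer to \cite{BLP} for periodic media, to \cite{Koz,PV} for random linear equations, and to \cite{CDD,Pan,LMV} for monotone and multivalued operators. Coefficients of the form $A(x/\eps,u)$ were treated by Artola and Duvaut \cite{AD} and by Boccardo and Murat \cite{BM}. There the strong convergence of $u^\eps$ allows one to freeze the unknown. This is impossible in \eqref{eq:E}, since a change of order $\eps$ in $u^\eps$ changes the coefficients by order one. Nor can one appeal to subadditivity of an energy: the Euler--Lagrange equation of $\int A(x/\eps,u/\eps)\nabla u\cdot\nabla u$ contains an additional term of order $1/\eps$. To our knowledge, it has been open whether \eqref{eq:E} homogenizes in dimension $d\ge2$ when the medium is random in both $y$ and $s$, even for a scalar conductivity built from a Poisson process.

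We answer this question. Suppose that the law of $a$ is invariant under integer shifts of $(y,s)$, and that $a(y,\cdot,\cdot)$ is determined by independent variables attached to the lattice points near $y$. Then, \emph{in every dimension, \eqref{eq:E} homogenizes almost surely, with a deterministic effective law} (Theorem~\ref{thm:main}). Arbitrary correlations are allowed in the direction of $s$. As consequences, we obtain the convergence of the Dirichlet problems with a zeroth order term and of the associated diffusion equations (Corollaries~\ref{cor:ell} and \ref{cor:par}). The effective law may be multivalued even when $a$ is linear in $\xi$ (Remark~\ref{rem:multi}). For general stationary ergodic media the theorem is false (Proposition~\ref{prop:counter}).

The proof replaces monotonicity with Kato's inequality. This inequality compares the fluxes of two solutions on the set where their graphs meet, which is the only place where they see the same coefficients. For each $q\in\R^d$ we solve, in a large cube and at every height $h$, a Neumann problem with boundary flux $q\cdot\nu$. Suppose that these solutions are close to the vertical translates $V+h$ of a single function. We integrate Kato's inequality with respect to $h$ and obtain, for any other solution $u$ with flux $\sigma$,
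\[
\int(\sigma-q)\cdot\nabla(u-V)\ge0
\]
up to a small error. This is the inequality needed in Minty's method \cite{Min}. The passage from $L^1$ to $L^2$ inequalities through level sets is familiar for operators that commute with the addition of constants; see \cite{CT,BC}. Here that symmetry holds only in law.

Probability enters twice. First, we show that the Neumann solutions concentrate around their means. A change of the medium above a cube of side $r$ moves them by about $r^{d-1}$ in $L^1$. For $d\ge3$ this suffices for the Efron--Stein inequality, but for $d=2$ it only bounds the variance by a constant. We observe that it also bounds the $2$-variation of a suitably ordered Doob martingale, and a continuous martingale with finite $2$-variation is constant. This is close in spirit to the argument of Aizenman and Wehr \cite{AW}, where a bound of boundary order excludes Gaussian fluctuations of the same order. Second, the graph of $u^\eps$ depends on the medium and might seek out the rare boxes where concentration fails. We exclude this by counting all discrete graphs of bounded area, as in the theory of greedy lattice animals \cite{CGGK}.

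Most earlier work on oscillations in the unknown assumes periodicity in that variable. This is the case for ordinary differential equations \cite{Pic,LL}, for integral functionals \cite{BD,E}, for first order Hamilton--Jacobi equations \cite{IM,Bar}, and for the recent perturbative result \cite{Jin} on viscous ones. Hypersurfaces moving through a medium that is random in all directions are studied in \cite{AC,FI}. They are driven by a force and their effective equation is of first order, whereas \eqref{eq:E} is conservative and remains of second order in the limit. When $d=1$, our cell problem is an ordinary differential equation in a planar random field, and its analysis is related to the law of large numbers for ordered random walks in \cite{BHT}. Our counterexample adapts Ziliotto's construction \cite{Zil} with segments on all scales.

Two limitations should be stated. We do not know whether $\G$ is always strictly monotone. For this reason, without a zeroth order term, we prove that all limit points solve the effective Dirichlet problem, but we obtain convergence of the whole family only for generic data. Also, our independence hypothesis is a product structure, which is stronger than finite range of dependence in $y$.

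Section~\ref{sec:prelim} fixes the notation and introduces the cell problems. Section~\ref{sec:det} gives a deterministic criterion for the inequalities that define $\G$. In Section~\ref{sec:random} we verify it in random media, derive the consequences, and construct the counterexample.

\section{Preliminaries}\label{sec:prelim}

We write $Q=(0,1)^d$. All cubes have sides parallel to the axes, and $U$ always denotes a bounded open subset of $\R^d$. The operator $P_r$ replaces a function by its averages over the cubes $r(z+Q)$, $z\in\Z^d$.

Fix $0<\lambda\le\Lambda$. Let $\A$ be the class of Borel maps $a:\R^d\times\R\times\R^d\to\R^d$ such that, for all values of the arguments,
\begin{itemize}
\item[(A1)] $a(y,s,0)=0$ and $|a(y,s,\xi)-a(y,s,\xi')|\le\Lambda|\xi-\xi'|$;
\item[(A2)] $(a(y,s,\xi)-a(y,s,\xi'))\cdot(\xi-\xi')\ge\lambda|\xi-\xi'|^2$;
\item[(A3)] $|a(y,s,\xi)-a(y,s',\xi)|\le L|s-s'||\xi|$ for some finite $L=L(a)$.
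\end{itemize}
None of our estimates depends on $L$. We use the notation
\[
a[u](x)=a(x,u(x),\nabla u(x)),\qquad a^\eps(x,s,\xi)=a(x/\eps,s/\eps,\xi).
\]
A set $\G\subset\R^d\times\R^d$ is \emph{monotone} if $(\sigma-\sigma')\cdot(\xi-\xi')\ge0$ for all $(\xi,\sigma),(\xi',\sigma')\in\G$. It is a \emph{maximal monotone graph} if no larger set is monotone.

\begin{definition}\label{def:hom}
Let $a\in\A$. We call $(u,\sigma)$ a \emph{limit pair} for $a$ in $U$ if there are $\eps_m\to0^+$ and $u_m\wto u$ in $H^1(U)$ such that $\sigma_m:=a^{\eps_m}[u_m]\wto\sigma$ in $L^2(U)$ and $\dv\sigma_m$ is bounded in $L^2(U)$. Equation \eqref{eq:E} \emph{homogenizes with effective law $\G$} if $\G$ is a maximal monotone graph and \eqref{eq:law} holds for every $U$ and every limit pair in $U$.
\end{definition}

We begin with Kato's inequality, in a form that allows the two equations to differ where the cutoff vanishes. The proof is the usual truncation argument; compare \cite{BGM}.

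\begin{lemma}\label{lem:kato}
Let $a,a'\in\A$, $u,v\in H^1(U)$, $f\in L^2(U)$, and let $\varphi\ge0$ be Lipschitz on $\overline U$. Assume that $a(x,\cdot,\cdot)=a'(x,\cdot,\cdot)$ whenever $x\in U$ and $\varphi(x)>0$, and that
\[
\int_U(a[u]-a'[v])\cdot\nabla\psi=\int_Uf\psi\qquad\text{for all }\psi\in X,
\]
where $X=H^1(U)$ or $X=H^1_0(U)$. In the second case, assume also that $\varphi=0$ on $\partial U$ or that $u-v\in H^1_0(U)$. Then
\[
\int_{\{u>v\}}(a[u]-a'[v])\cdot\nabla\varphi\le\int_{\{u>v\}}f\varphi .
\]
\end{lemma}

\begin{proof}
Take $\psi=\varphi\min\{(u-v)^+/\delta,1\}\in X$ and let $E_\delta=\{0<u-v<\delta\}$. By (A2) and (A3), the term in which the derivative falls on the truncation is
\[
\frac1\delta\int_{E_\delta}\varphi\,(a[u]-a[v])\cdot\nabla(u-v)\ge-L\int_{E_\delta}\varphi\,|\nabla v||\nabla(u-v)|.
\]
The right-hand side tends to $0$ with $\delta$. The other terms converge by dominated convergence.
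\end{proof}

We shall use Meyers' estimate (\cite{Mey}, \cite[Chapter 6]{Giu}) in the following form. There is $\gamma=\gamma(d,\lambda,\Lambda)>1$ such that, if $u\in H^1(U)$ and $\sigma$ satisfy
\[
\sigma\cdot\nabla u\ge\lambda|\nabla u|^2,\qquad|\sigma|\le\Lambda|\nabla u|,\qquad-\dv(\sigma-F)=f\quad\text{in }U,
\]
then, for each cube $D\Subset U$ and with $C=C(d,\lambda,\Lambda,D,U)$,
\begin{equation}\label{eq:meyers}
\|u\|_{W^{1,2\gamma}(D)}\le C\big(\|u\|_{H^1(U)}+\|f\|_{L^2(U)}+\|F\|_{L^\infty(U)}\big).
\end{equation}
We also need the simplest case of the div--curl lemma.

\begin{lemma}\label{lem:divcurl}
Let $D$ be a cube, $u_n\wto u$ in $H^1(D)$, and $\sigma_n\wto\sigma$ in $L^2(D)$. If $\dv\sigma_n$ is bounded in $L^2(D)$ and $\sigma_n\cdot\nabla u_n$ is bounded in $L^\gamma(D)$, then $\int_D\sigma_n\cdot\nabla u_n\to\int_D\sigma\cdot\nabla u$.
\end{lemma}

\begin{proof}
Since $u_n\to u$ in $L^2(D)$, the functions $\sigma_n\cdot\nabla u_n=\dv(u_n\sigma_n)-u_n\dv\sigma_n$ converge to $\sigma\cdot\nabla u$ in distributions, hence weakly in $L^\gamma(D)$.
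\end{proof}

We now introduce the cell problems. Given $a\in\A$, $q\in\R^d$ and $h\in\R$, we look for $v\in H^1(Q)$ such that
\begin{equation}\label{eq:cell}
\int_Qa[v]\cdot\nabla\psi+\mu\int_Q(v-h)\psi=\int_Qq\cdot\nabla\psi\qquad\text{for all }\psi\in H^1(Q).
\end{equation}
The following convention is in force from now on: \emph{if $d\ge2$, then $\mu\in(0,1]$; if $d=1$, then $\mu=0$ and we add the condition $v(0)=h$.}

\begin{lemma}\label{lem:cell}
Problem \eqref{eq:cell} has a unique solution $v^h=v^h(a,q,\mu)$. Moreover:
\begin{itemize}
\item[(i)] $v^h\le v^{h'}$ if $h\le h'$;
\item[(ii)] $\|v^h-h\|_{W^{1,2\gamma}(Q)}\le C|q|$, with $C=C(d,\lambda,\Lambda)$;
\item[(iii)] the map $(a,h)\mapsto v^h\in H^1(Q)$ is continuous when $a$ ranges over the fluxes with a common constant $L$, with the topology of $L^1_{\rm loc}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $d=1$, then \eqref{eq:cell} reads $v'=b(x,v)$, where $b$ is defined by $a(x,s,b(x,s))=q$. The function $b$ is bounded by $|q|/\lambda$ and uniformly Lipschitz in $s$. Existence, uniqueness, (i) and (ii) follow.

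Let $d\ge2$. If the second argument of $a$ is frozen at some $w\in L^2(Q)$, the problem is strongly monotone and has a unique solution $v$. The test functions $1$ and $v-h$ give $\int_Qv=h$ and $\|\nabla v\|_{L^2}\le|q|/\lambda$. The map $w\mapsto v$ is continuous and has precompact range in $L^2(Q)$, so Schauder's theorem gives a solution of \eqref{eq:cell}. Lemma~\ref{lem:kato} with $\varphi=1$ gives uniqueness and (i). For (ii), reflect $v^h-h$ evenly across the faces of $Q$, and reflect the fields $a[v^h]$ and $q$ accordingly, changing the sign of the normal component. Then apply \eqref{eq:meyers} in $(-1,2)^d$.

For (iii), let $(a_n,h_n)\to(a,h)$, with solutions $v_n$. Along a subsequence, $v_n\to v$ weakly in $H^1$, strongly in $L^2$ and a.e., and $a_n(x,\cdot,\cdot)\to a(x,\cdot,\cdot)$ locally uniformly for a.e.\ $x$. Then $a_n(x,v_n,\nabla v)\to a[v]$ in $L^2$. Testing with $v_n-v$, we get
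\[
\lambda\|\nabla(v_n-v)\|_{L^2}^2\le\int_Q\big(a_n[v_n]-a_n(x,v_n,\nabla v)\big)\cdot\nabla(v_n-v)\to0.
\]
Hence $v$ solves the limit problem, and uniqueness concludes the proof.
\end{proof}

The last lemma is a form of Minty's argument. Set
\[
\mathcal C=\big\{(\xi,\sigma):\ \xi\cdot\sigma\ge\lambda|\xi|^2\ \text{ and }\ \xi\cdot\sigma\ge\lambda\Lambda^{-2}|\sigma|^2\big\}.
\]

\begin{lemma}\label{lem:graph}
Let $p:\Q^d\to\R^d$ be such that $\{(p(q),q):q\in\Q^d\}$ is a monotone subset of $\mathcal C$. Then
\begin{equation}\label{eq:G}
\G=\big\{(\xi,\sigma):\ (\sigma-q)\cdot(\xi-p(q))\ge0\ \text{ for all }q\in\Q^d\big\}
\end{equation}
is a maximal monotone graph contained in $\mathcal C$.
\end{lemma}

\begin{proof}
Note that $|p(q)|\le|q|/\lambda$. Given $(\xi,\sigma),(\xi',\sigma')\in\G$, choose rational $q_n\to(\sigma+\sigma')/2$ such that $p(q_n)$ has a limit $p_*$. Then $(\sigma-\sigma')\cdot(\xi-p_*)\ge0$ and $(\sigma'-\sigma)\cdot(\xi'-p_*)\ge0$. Adding, we see that $\G$ is monotone. It contains all the pairs $(p(q),q)$, so it is maximal by its definition.

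Next, let $(\xi,\sigma)\in\G$ and $|e|=1$. Choose rational $q_n\to\sigma$ with $(q_n-\sigma)/|q_n-\sigma|\to e$ and $p(q_n)\to p_*$. Then $e\cdot\xi\le e\cdot p_*$, and $p_*$ belongs to the closed convex set $\{\xi':(\xi',\sigma)\in\mathcal C\}$. As $e$ is arbitrary, $\xi$ belongs to this set too.
\end{proof}

\section{Homogenization: from cell problems to general solutions}\label{sec:det}

There is no randomness in this section. For $V\in H^1(Q)$, the quantity
\[
\Delta(a,q,\mu,V)=\int_\R e^{-|h|}\,\big\|v^h(a,q,\mu)-h-V\big\|_{L^1(Q)}\,dh
\]
measures how far the cell solutions are from the vertical translates of $V$. We shall evaluate it on the rescaled fluxes
\[
a_{N,z,k}(x,s,\xi)=a\big(N(z+x),N(k+s),\xi\big),\qquad N\in\N,\ (z,k)\in\Z^d\times\Z.
\]
In a random medium we cannot expect $\Delta$ to be small for all $(z,k)$. We only ask that it be small along most of every discrete graph of the following kind.

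\begin{definition}
Let $K,n\in\N$. A \emph{$(K,n)$-sheet} is a map $\kappa:Z\to\Z$, where $Z\subset\Z^d\cap[-Kn,Kn]^d$ is a discrete cube with $n^d$ points, such that
\[
\min_Z|\kappa|\le Kn,\qquad\sum_{z,z'\in Z,\ |z-z'|=1}|\kappa(z)-\kappa(z')|\le Kn^d .
\]
For $\mathcal B\subset\Z^d\times\Z$ we set
\[
\rho_K(\mathcal B)=\limsup_{n\to\infty}\ \max_\kappa\ n^{-d}\,\#\{z\in Z:(z,\kappa(z))\in\mathcal B\},
\]
where the maximum runs over all $(K,n)$-sheets.
\end{definition}

Here is the criterion.

\begin{theorem}\label{thm:criterion}
Let $a\in\A$ and $p,q\in\R^d$. Let $N_j$ be increasing powers of $2$ with $N_j/N_{j-1}\to\infty$, let $\mu_j\to0$ and $\eta_j\to0$, and let $V_j$ be bounded in $H^1(Q)$ with $\int_Q\nabla V_j\to p$. Set
\[
\mathcal B_j=\big\{(z,k):\ \Delta(a_{N_j,z,k},q,\mu_j,V_j)>\eta_j\big\}
\]
and assume that
\begin{equation}\label{eq:sparse}
\lim_{j\to\infty}\rho_K(\mathcal B_j)=0\qquad\text{for every }K\in\N.
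\end{equation}
Then every limit pair $(u,\sigma)$ for $a$ satisfies $(\sigma-q)\cdot(\nabla u-p)\ge0$ a.e.
\end{theorem}

The analytic content of the theorem lies in the next statement, which concerns a single cube.

\begin{prop}\label{prop:ineq}
Let $a_n\in\A$, $\mu_n\to0$ and $V_n\wto V$ in $H^1(Q)$ satisfy $\Delta(a_n,q,\mu_n,V_n)\to0$. Let $u_n\wto u$ in $H^1(Q)$ be such that $\sigma_n:=a_n[u_n]\wto\sigma$ and $\dv\sigma_n\to0$ in $L^2(Q)$. Then
\[
\int_Q(\sigma-q)\cdot\nabla(u-V)\ge0 .
\]
\end{prop}

We postpone its proof and first deduce the theorem. The function $V$ need not be affine. This does no harm on scales where the flux is nearly constant in the weak sense.

\begin{cor}\label{cor:quant}
Given $q\in\R^d$ and $M,\delta>0$, there is $\eta>0$ with the following property. Let $a\in\A$, $\mu\le\eta$ and $\|V\|_{H^1(Q)}\le M$. Let $w\in H^1(Q)$ satisfy $|\int_Qw|\le1$, and let $r\le\eta$ be a negative power of $2$. If
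\begin{itemize}
\item[(a)] $\Delta(a,q,\mu,V)\le\eta$,
\item[(b)] $\|\nabla w\|_{L^{2\gamma}(Q)}\le M$,
\item[(c)] $\|\dv a[w]\|_{L^2(Q)}\le\eta$,
\item[(d)] $\|P_ra[w]-P_1a[w]\|_{L^2(Q)}\le\eta$,
\end{itemize}
then $\int_Q(a[w]-q)\cdot\big(\nabla w-\int_Q\nabla V\big)\ge-\delta$.
\end{cor}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\eta\to0$. Along a subsequence, $w_n\wto w$, $V_n\wto V$ and $a_n[w_n]\wto\sigma$. By (d), $P_r\sigma=P_1\sigma$ for every negative power $r$ of $2$, so $\sigma$ is constant. By (b), (c) and Lemma~\ref{lem:divcurl}, the integrals in question converge to
\[
\int_Q(\sigma-q)\cdot\Big(\nabla w-\int_Q\nabla V\Big)=\int_Q(\sigma-q)\cdot\nabla(w-V).
\]
This is nonnegative by Proposition~\ref{prop:ineq}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $\eps_m,u_m,\sigma_m$ be as in Definition~\ref{def:hom}, and fix a cube $D\Subset U$. By \eqref{eq:meyers}, $\nabla u_m$ is bounded in $L^{2\gamma}(D)$. In this proof the constants $C$ and $K$ may depend on $D$, on $q$, and on the bounds for the sequences $u_m$, $\dv\sigma_m$ and $V_j$, but not on $\delta$.

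\emph{Step 1: the graph of $u_m$ defines a sheet.} Suppose that the cubes $\ell(z+Q)$, $z\in Z$, with $\#Z=n^d$, tile a cube contained in $D$ whose side is at least half that of $D$. Let
\begin{equation}\label{eq:kappa}
\kappa(z)=\Big\lfloor\ell^{-d-1}\int_{\ell(z+Q)}u_m\Big\rfloor .
\end{equation}
For neighbors $z,z'$, Poincar\'e's inequality bounds $|\kappa(z)-\kappa(z')|$ by $1+C\ell^{-d}\int|\nabla u_m|$, the integral being over the two cubes. Also $\min|\kappa|\le1+C/\ell$, and $1/\ell$ is comparable to $n$. Thus $\kappa$ is a $(K,n)$-sheet, with $K$ independent of $m$ and $\ell$.

\emph{Step 2: choice of the scale.} Let $\delta\in(0,1)$. Choose $M\ge\sup_j\|V_j\|_{H^1}$ with $M^{-2\gamma}\le\delta$, then $\eta$ from Corollary~\ref{cor:quant}, and then an integer $J\ge1/(\delta\eta^2)$. Write $p_j=\int_Q\nabla V_j$ and take $j_0$ such that, for $j\ge j_0$,
\[
\mu_j\le\eta,\qquad\eta_j\le\eta,\qquad N_{j-1}/N_j\le\eta,\qquad|p_j-p|\le\delta,\qquad\rho_K(\mathcal B_j)<\delta .
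\]
Put $\ell_j=\eps_mN_j$. Let $D_m$ be a largest cube in $D$ tiled by cubes of the grid $\ell_{j_0+J}\Z^d$, so that $|D\setminus D_m|\to0$. The grids are nested, and orthogonality gives
\[
\sum_{j=j_0+1}^{j_0+J}\|P_{\ell_{j-1}}\sigma_m-P_{\ell_j}\sigma_m\|^2_{L^2(D_m)}\le\|\sigma_m\|_{L^2(D)}^2\le C.
\]
After passing to a subsequence, there is therefore an index $j\in(j_0,j_0+J]$, independent of $m$, such that
\begin{equation}\label{eq:scale}
\|P_{\ell_{j-1}}\sigma_m-P_{\ell_j}\sigma_m\|^2_{L^2(D_m)}\le C\delta\eta^2 .
\end{equation}

\emph{Step 3: summation over the cubes.} Write $\ell=\ell_j$, tile $D_m$ by the $n^d$ cubes $\ell(z+Q)$, $z\in Z$, and define $\kappa$ by \eqref{eq:kappa}. As $m\to\infty$, we have $\ell\to0$ and $n\to\infty$. The function
\[
w_z(x)=\ell^{-1}u_m(\ell(z+x))-\kappa(z),\qquad x\in Q,
\]
satisfies $|\int_Qw_z|\le1$ and $a_{N_j,z,\kappa(z)}[w_z](x)=\sigma_m(\ell(z+x))$.

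We apply Corollary~\ref{cor:quant} to $w_z$, with flux $a_{N_j,z,\kappa(z)}$, $\mu=\mu_j$, $V=V_j$ and $r=N_{j-1}/N_j$. For large $m$, condition (a) fails for at most $\delta n^d$ values of $z$, by Step 1. By Chebyshev's inequality, (b) fails for at most $CM^{-2\gamma}n^d$ values and (c) for at most $C\ell^2\eta^{-2}n^d$ values. By \eqref{eq:scale}, (d) fails for at most $C\delta n^d$ values. So, for large $m$, the exceptional cubes and $D\setminus D_m$ have total measure at most $C\delta$. On this set we use H\"older's inequality, and on the remaining cubes we use the corollary. This gives
\[
\int_D(\sigma_m-q)\cdot(\nabla u_m-p_j)\ge-\delta|D|-C\delta^{1-1/\gamma}.
\]
Let $m\to\infty$, using Lemma~\ref{lem:divcurl}, and then $\delta\to0$. We obtain $\int_D(\sigma-q)\cdot(\nabla u-p)\ge0$. Since $D$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ineq}]
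Fix $R>0$ and let $I=(-R,R)$. Write $v_n^h=v^h(a_n,q,\mu_n)$ and $\tau_n(h,x)=a_n[v_n^h](x)$. By Lemma~\ref{lem:cell}(iii) we may take versions that are jointly measurable in $(h,x)$. By assumption, $v_n^h-h\to V$ in $L^1(I\times Q)$, and by Lemma~\ref{lem:cell}(ii) the convergence also holds in $L^2(I\times Q)$. Along a subsequence, $\tau_n\wto\tau$ in $L^2(I\times Q)$.

\emph{Step 1: the limit fluxes.} We do not know that $\tau$ is independent of $h$, but we can bound it uniformly in $h$. Let $B_r$ be a ball whose double $B_{2r}$ lies in $Q$, let $\zeta$ be a standard cutoff between the two balls, and let $c$ be the mean of $V$ over $B_{2r}$. We test \eqref{eq:cell} with $\zeta^2(v_n^h-h-c)$. The term containing $q$ vanishes, and we get
\[
\int_{B_r}|\tau_n(h,x)|^2\,dx\le\frac C{r^2}\int_{B_{2r}}|v_n^h-h-c|^2\,dx+o(1)
\]
as $n\to\infty$, uniformly in $h$. Integrate over an interval $I'\subset I$, let $n\to\infty$, and use Poincar\'e's inequality. The result is
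\[
\int_{I'}\int_{B_r}|\tau|^2\le C|I'|\int_{B_{2r}}|\nabla V|^2.
\]
By Lebesgue's differentiation theorem, $|\tau(h,x)|\le C|\nabla V(x)|$ a.e.\ in $I\times Q$.

For $t\in[-R,R]$ define $T(x,t)=\int_{-R}^t(\tau(h,x)-q)\,dh$, and let $g=|q|+C|\nabla V|\in L^2(Q)$. For a.e.\ $x$ and all $t,t'$,
\begin{equation}\label{eq:Tlip}
|T(x,t)-T(x,t')|\le g(x)|t-t'|.
\end{equation}
Integrating \eqref{eq:cell} over $h\in(-R,t)$ and letting $n\to\infty$, we also find
\begin{equation}\label{eq:Tdiv}
\int_QT(x,t)\cdot\nabla\psi(x)\,dx=0\qquad\text{for all }\psi\in H^1(Q),\ t\in[-R,R].
\end{equation}

\emph{Step 2: integration of Kato's inequality.} Let $\varphi\ge0$ be Lipschitz and vanish on $\partial Q$. Lemma~\ref{lem:kato} gives
\[
\int_{\{u_n>v_n^h\}}(\sigma_n-\tau_n(h,\cdot))\cdot\nabla\varphi\le\int_Q\big(|\dv\sigma_n|+\mu_n|v_n^h-h|\big)\varphi .
\]
The right-hand side tends to $0$ uniformly in $h$. The set $\{(h,x):u(x)-V(x)=h\}$ is negligible in $I\times Q$. Hence the indicator of $\{u_n>v_n^h\}$ converges in $L^2(I\times Q)$ to that of $\{u-V>h\}$, and
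\[
\int_Q\int_I\mathbf 1_{\{u-V>h\}}\,(\sigma-\tau)\cdot\nabla\varphi\,dh\,dx\le0 .
\]
Let $w=\max\{-R,\min\{u-V,R\}\}$. Carrying out the integration in $h$, we obtain
\[
\int_Q(w+R)(\sigma-q)\cdot\nabla\varphi\le\int_QT(x,w(x))\cdot\nabla\varphi .
\]
Since $\dv(\sigma-q)=0$ and $(w+R)\varphi\in H^1_0(Q)$, this is equivalent to
\begin{equation}\label{eq:cut}
\int_Q\varphi\,(\sigma-q)\cdot\nabla w\ge-\int_QT(x,w(x))\cdot\nabla\varphi .
\end{equation}

\emph{Step 3: removal of the cutoff.} Consider the grid of mesh $1/k$ in $\overline Q$. Let $\psi_i$ be the products of one-dimensional hat functions attached to its nodes. They form a partition of unity with $|\nabla\psi_i|\le Ck$. Their supports $S_i\subset\overline Q$ are boxes with sides $1/k$ or $2/k$ and have bounded overlap. Let $\sum'$ denote the sum over the nodes on $\partial Q$, and take $\varphi=1-\sum'\psi_i$. Then $0\le\varphi\le1$, $\varphi=0$ on $\partial Q$, and $\varphi=1$ outside the layer $\Gamma_k=\{x\in Q:\dist(x,\partial Q)\le1/k\}$.

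Let $c_i\in[-R,R]$ be the mean of $w$ over $S_i$. By \eqref{eq:Tdiv}, the right-hand side of \eqref{eq:cut} equals
\[
{\sum}'\int_{S_i}\big(T(x,w(x))-T(x,c_i)\big)\cdot\nabla\psi_i\,dx .
\]
By \eqref{eq:Tlip} and Poincar\'e's inequality, its absolute value is at most
\[
Ck\,{\sum}'\|g\|_{L^2(S_i)}\|w-c_i\|_{L^2(S_i)}\le C\|g\|_{L^2(\Gamma_k)}\|\nabla w\|_{L^2(\Gamma_k)},
\]
which tends to $0$ as $k\to\infty$. Therefore $\int_Q(\sigma-q)\cdot\nabla w\ge0$. It remains to let $R\to\infty$.
\end{proof}

\section{Homogenization in the random setting}\label{sec:random}

\subsection{Framework and main result}

Let $(\Omega,\F,\PP)$ be a product of probability spaces indexed by $\Z^d$. Thus $\omega=(\omega_z)_{z\in\Z^d}$ has independent coordinates. We consider a jointly measurable flux $a(y,s,\xi,\omega)$ that belongs to $\A$ for every $\omega$, with $L$ independent of $\omega$. We view it as a random element of $L^1_{\rm loc}$ and assume:
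\begin{itemize}
\item[(S)] for every $(z,k)\in\Z^d\times\Z$, the flux $a(\cdot+z,\cdot+k,\cdot)$ has the same law as $a$;
\item[(I)] there is $r_0\in\N$ such that, for every $y$, the function $a(y,\cdot,\cdot,\omega)$ depends only on the coordinates $\omega_z$ with $|z-y|_\infty\le r_0$.
\end{itemize}
For instance, $a$ may be a local, translation covariant function of a Poisson process in $\R^{d+1}$, with $\omega_z$ the restriction of the process to $(z+[0,1)^d)\times\R$. Another example is a random checkerboard in $\R^{d+1}$, mollified in $s$. One may also fill the columns $(z+[0,1)^d)\times\R$ with independent copies of any stationary, uniformly Lipschitz and uniformly elliptic process $s\mapsto A(s)$.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and assume \emph{(S)} and \emph{(I)}. There exist a deterministic maximal monotone graph $\G\subset\mathcal C$ and an event $\hat\Omega$ of probability one such that, for every $\omega\in\hat\Omega$, equation \eqref{eq:E} homogenizes with effective law $\G$.
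\end{theorem}

We first record what the theorem says about boundary value problems. For $f\in L^2(U)$, $g\in H^1(U)$ and $\beta\ge0$, consider
\begin{align}
&\beta u^\eps-\dv a^\eps[u^\eps]=f\ \text{ in }U,&&u^\eps-g\in H^1_0(U),\label{eq:Deps}\\
&\beta u-\dv\sigma=f,\quad(\nabla u,\sigma)\in\G\ \text{ in }U,&&u-g\in H^1_0(U),\label{eq:Dhom}
\end{align}
where $\sigma\in L^2(U;\R^d)$. Problem \eqref{eq:Deps} has a solution by the fixed point argument of Lemma~\ref{lem:cell}. For $\beta>0$ it is unique by Lemma~\ref{lem:kato}.

\begin{cor}\label{cor:ell}
Let $\omega\in\hat\Omega$. Solutions $u^\eps$ of \eqref{eq:Deps} are bounded in $H^1(U)$, and each of their weak limit points as $\eps\to0$ solves \eqref{eq:Dhom}.
\begin{itemize}
\item[(i)] If $\beta>0$, the function $u$ in \eqref{eq:Dhom} is unique, and $u^\eps\to u$ weakly in $H^1(U)$ and strongly in $L^2(U)$.
\item[(ii)] If $\beta=0$, the same holds with $f+t$ in place of $f$, for all $t\in\R$ outside a deterministic countable set depending on $U$, $f$ and $g$.
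\end{itemize}
\end{cor}

\begin{proof}
The bound follows by testing with $u^\eps-g$, and Theorem~\ref{thm:main} identifies the limit points. In particular, \eqref{eq:Dhom} is always solvable, and only uniqueness remains to be proved. For $\beta>0$, subtract the equations for two solutions and test with their difference.

Let $\beta=0$, and let $u,u'$ be solutions with right-hand sides $f+t$ and $f+t'$, where $t<t'$. Testing with $(u-u')^+$ gives $0\le(t-t')\int_U(u-u')^+$, so $u\le u'$. Select a solution $u_t$ for each $t$. The nondecreasing function $t\mapsto\int_Uu_t$ is continuous outside a countable set. Every solution at level $t$ lies between $u_{t-\delta}$ and $u_{t+\delta}$ for all $\delta>0$, so at a point of continuity it equals $u_t$.
\end{proof}

For the evolution problem, let $B^\eps u=-\dv a^\eps[u]$, defined for those $u\in H^1_0(U)$ for which this belongs to $L^2(U)$. Likewise, for $u\in H^1_0(U)$, let $B^0u$ be the set of all functions $-\dv\sigma\in L^2(U)$ with $\sigma\in L^2$ and $(\nabla u,\sigma)\in\G$ a.e.

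\begin{cor}\label{cor:par}
Let $\omega\in\hat\Omega$ and $u_0\in L^1(U)$. For each $\eps\ge0$, the problem $\partial_tu^\eps+B^\eps u^\eps\ni0$, $u^\eps(0)=u_0$, has a unique mild solution in $L^1(U)$, and $u^\eps\to u^0$ in $C([0,T];L^1(U))$ for every $T>0$.
\end{cor}

\begin{proof}
For $\eps,t>0$, the resolvent $J^\eps_t=(\mathrm{Id}+tB^\eps)^{-1}$ is defined on $L^2(U)$. It is a contraction for the $L^1$ norm, by Lemma~\ref{lem:kato} with $\varphi=1$. By Corollary~\ref{cor:ell}(i) it converges pointwise to $J^0_t$, which is thus a contraction too. Hence the closures of the operators $B^\eps$, $\eps\ge0$, are $m$-accretive in $L^1(U)$, and their resolvents converge pointwise on $L^1(U)$.

For $w\in H^1_0(U)$, testing with $J_t^\eps w-w$ gives $\|J^\eps_tw-w\|_{L^2}^2\le Ct\|\nabla w\|^2_{L^2}$, and this bound passes to the limit $\eps=0$. So all the domains are dense. A densely defined $m$-accretive operator generates a contraction semigroup, whose orbits are the mild solutions \cite{CL}. Pointwise convergence of the resolvents of such operators implies convergence of the semigroups, uniformly on bounded time intervals \cite{BP}.
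\end{proof}

\begin{remark}\label{rem:multi}
Multivalued laws cannot be avoided. The deterministic flux $a(y,s,\xi)=(2+\sin2\pi(s-y_1))\,\xi$ satisfies (S) and (I). For each $t$, the function $x_1+\eps t$ solves \eqref{eq:E} with $f=0$ and has the constant flux $(2+\sin2\pi t)e_1$. Thus $(e_1,ce_1)\in\G$ for every $c\in[1,3]$.
\end{remark}

The probabilistic input for Theorem~\ref{thm:main} is the following proposition, proved in Section~\ref{sec:conc}. The random variables in it are measurable by Lemma~\ref{lem:cell}(iii).

\begin{prop}\label{prop:conc}
Fix $q$ and $\mu$. Let $v_N=v^0(a_{N,0,0},q,\mu)$ and $V_N=\EE v_N\in H^1(Q)$. Then, as $N\to\infty$ along the powers of $2$,
\[
\EE\|v_N-V_N\|_{L^1(Q)}\to0\qquad\text{and}\qquad\EE\,\Delta(a_{N,0,0},q,\mu,V_N)\to0 .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: construction of $\G$.} Enumerate $\Q^d=\{q_1,q_2,\dots\}$. Let $\mu_j=1/j$ if $d\ge2$, and $\mu_j=0$ if $d=1$. By Proposition~\ref{prop:conc} we can choose powers of two $N_j>2r_0$, with $N_j\ge2^jN_{j-1}$, such that $v_j^q=v^0(a_{N_j,0,0},q,\mu_j)$ and $V_j^q=\EE v_j^q$ satisfy
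\begin{equation}\label{eq:choice}
\EE\Big[\|v_j^q-V_j^q\|_{L^1(Q)}+\Delta(a_{N_j,0,0},q,\mu_j,V_j^q)\Big]\le j^{-2}\qquad\text{for }q\in\{q_1,\dots,q_j\}.
\end{equation}
By Lemma~\ref{lem:cell}(ii) and a diagonal argument, we may restrict $j$ to a deterministic subsequence along which $V^q_j\wto V^q$ in $H^1(Q)$ for all $q\in\Q^d$. Set
\[
p(q)=\int_Q\nabla V^q .
\]
Testing \eqref{eq:cell} with $v_j^q$ and with linear functions, we find
\[
q\cdot\int_Q\nabla v_j^q\ge\lambda\|\nabla v_j^q\|_{L^2}^2,\qquad\Lambda\|\nabla v_j^q\|_{L^2}\ge\Big|\int_Qa_{N_j,0,0}[v_j^q]\Big|\ge|q|-C\mu_j|q|.
\]
Taking expectations, using Jensen's inequality and letting $j\to\infty$, we get $(p(q),q)\in\mathcal C$.

Let $q,q'\in\Q^d$. Since $\sum j^{-2}<\infty$, there is an $\omega$ for which the quantity in brackets in \eqref{eq:choice} tends to $0$ for both $q$ and $q'$. For this $\omega$ we have $v_j^{q'}\wto V^{q'}$ in $H^1(Q)$. The fluxes of $v_j^{q'}$ have divergence $\mu_jv_j^{q'}\to0$, and any weak limit $\sigma$ of them satisfies $\int_Q\sigma\cdot\nabla\psi=\int_Qq'\cdot\nabla\psi$ for all $\psi\in H^1(Q)$. Proposition~\ref{prop:ineq} gives
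\[
0\le\int_Q(\sigma-q)\cdot\nabla(V^{q'}-V^q)=(q'-q)\cdot(p(q')-p(q)).
\]
By Lemma~\ref{lem:graph}, formula \eqref{eq:G} defines a deterministic maximal monotone graph $\G\subset\mathcal C$.

\emph{Step 2: bad boxes are rare on every sheet.} Fix $q\in\Q^d$ and $K\in\N$. Define $\mathcal B_j$ as in Theorem~\ref{thm:criterion}, with $V_j=V_j^q$ and $\eta_j=1/j$. For large $j$, (S), \eqref{eq:choice} and Markov's inequality give $\PP((z,k)\in\mathcal B_j)\le1/j$ for all $(z,k)$. By (I), this event depends only on the coordinates within $\ell^\infty$ distance $r_0$ of $N_j(z+Q)$. Since $N_j>2r_0$, such events are mutually independent when their base points $z$ are distinct and congruent modulo $2\Z^d$.

If a given $(K,n)$-sheet meets $\mathcal B_j$ at $\theta n^d$ or more points, then at least $2^{-d}\theta n^d$ of their base points lie in one congruence class. Summing over subsets of $Z$, we see that this has probability at most $2^{n^d}j^{-2^{-d}\theta n^d}$.

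A sheet is determined by the cube $Z$, by one point where $|\kappa|\le Kn$ and the value there, and by the increments of $\kappa$ along a fixed spanning tree of $Z$. These increments form an integer vector with fewer than $n^d$ entries and $\ell^1$ norm at most $Kn^d$. So the number of sheets is at most
\[
(2Kn+1)^{d+1}\,n^d\,2^{n^d}\binom{(K+1)n^d}{n^d}\le e^{C_Kn^d},
\]
where $C_K$ depends only on $K$ and $d$. Take $\theta_j=2^d(C_K+2)/\log j$. The probability that some $(K,n)$-sheet meets $\mathcal B_j$ at $\theta_jn^d$ or more points is then at most $e^{-n^d}$. By the Borel--Cantelli lemma, $\rho_K(\mathcal B_j)\le\theta_j$ almost surely.

Let $\hat\Omega$ be the intersection of these events over the countably many $q$, $K$ and $j$. On $\hat\Omega$, condition \eqref{eq:sparse} holds for every $q\in\Q^d$. By Theorem~\ref{thm:criterion}, each limit pair satisfies $(\sigma-q)\cdot(\nabla u-p(q))\ge0$ a.e., for all $q\in\Q^d$. This is \eqref{eq:law}.
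\end{proof}

\subsection{Concentration of the cell solutions}\label{sec:conc}

We start with a general fact about functions of independent variables. Its proof uses two classical results. By the Dambis--Dubins--Schwarz theorem \cite[Chapter V]{RY}, a continuous martingale $X$ with $X(0)=0$ can be written as $W(\langle X\rangle)$, where $W$ is a Brownian motion on a possibly enlarged probability space. By a theorem of L\'evy, sharpened in \cite{Tay}, almost surely the $2$-variation $\sup\sum_i|W(t_{i+1})-W(t_i)|^2$, the supremum being over all finite partitions, is infinite on every nondegenerate interval. The $2$-variation is invariant under continuous time changes. Hence \emph{a continuous martingale whose $2$-variation is almost surely finite is constant in time.}

\begin{lemma}\label{lem:var}
Let $\gamma>1$ and $C_0>0$. For each power $N$ of $2$, divide $Q$ into $N^d$ cells of side $1/N$, and let $F_N$ be a bounded measurable function of a family $\omega$ of independent variables, one for each cell. Suppose that there is a measurable $G_N(x,\omega)\ge0$ such that $\|G_N(\cdot,\omega)\|_{L^\gamma(Q)}\le C_0$ for all $\omega$, and
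\begin{equation}\label{eq:influence}
|F_N(\omega)-F_N(\omega')|^2\le\int_B\big(G_N(x,\omega)+G_N(x,\omega')\big)\,dx
\end{equation}
whenever $B\subset Q$ is a dyadic cube of side at least $1/N$ and $\omega,\omega'$ agree on the cells outside $B$. Then $\Var F_N\to0$.
\end{lemma}

\begin{proof}
Order the cells so that those in any dyadic cube are consecutive. Let $\F_j$ be generated by the first $j$ variables, and set
\[
M_j=\EE[F_N\mid\F_j],\qquad G^*(x)=\max_{0\le j\le N^d}\EE[G_N(x,\cdot)\mid\F_j].
\]
By Doob's maximal inequality, $\EE\int_Q(G^*)^\gamma\le C$. Constants in this proof depend only on $d$, $\gamma$ and $C_0$.

Suppose that the cells $i+1,\dots,j$ form a dyadic cube $B$, and let $\omega^B$ be obtained from $\omega$ by resampling their variables independently. Then $M_j-M_i=\EE[F_N(\omega)-F_N(\omega^B)\mid\F_j]$. By Jensen's inequality and \eqref{eq:influence},
\[
|M_j-M_i|^2\le\int_B\big(\EE[G_N\mid\F_j]+\EE[G_N\mid\F_i]\big)\le2|B|^{1-1/\gamma}\min\big\{C_0,\|G^*\|_{L^\gamma(B)}\big\}.
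\]
For arbitrary $i<j$, let $S$ be the union of the cells $i+1,\dots,j$. It is the disjoint union of the maximal dyadic cubes it contains. There are at most $2^{d+1}$ of each size, and each has volume at most $|S|$. Summing a geometric series, we obtain
\[
|M_j-M_i|^2\le C|S|^{1-1/\gamma}\min\big\{C_0,\|G^*\|_{L^\gamma(S)}\big\}.
\]
By Young's inequality, it follows that
\begin{equation}\label{eq:two}
|M_j-M_i|^2\le C\Big(\frac{j-i}{N^d}\Big)^{1-1/\gamma}\quad\text{and}\quad|M_j-M_i|^2\le C\int_S\big(1+(G^*)^\gamma\big).
\end{equation}

Let $X_N$ be the piecewise linear function on $[0,1]$ with $X_N(j/N^d)=M_j-M_0$. By the first bound in \eqref{eq:two}, all the $X_N$ take values in one compact subset of $C([0,1])$. Let $X$ be a limit in law along a subsequence. Any finite set of dyadic times lies in $N^{-d}\Z$ for large $N$, so the martingale property at dyadic times passes to the limit. By continuity and boundedness, $X$ is a martingale in its own filtration.

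For $x\in C([0,1])$, let $\Phi_k(x)$ be the maximum of $\sum_i|x(t_{i+1})-x(t_i)|^2$ over the partitions with points in $2^{-k}\Z$. This is a continuous functional. The second bound in \eqref{eq:two} is additive in $S$. Hence, for large $N$, we have $\Phi_k(X_N)\le C\int_Q(1+(G^*)^\gamma)$, and therefore $\EE\Phi_k(X)\le C$ for all $k$. As $k\to\infty$, $\Phi_k(X)$ increases to the $2$-variation of $X$, which is thus almost surely finite. We conclude that $X\equiv0$. This holds for every limit point, so $\Var F_N=\EE X_N(1)^2\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conc}]
Constants may now depend on $q$, $\mu$ and $r_0$, but not on $N$. Write $a_N=a_{N,0,0}$ and $v_N^h=v^h(a_N,q,\mu)$.

\emph{Step 1: reduction to linear statistics.} If $h\in N^{-1}\Z$, then $v_N^h-h$ has the same law as $v_N$, by (S) and uniqueness. Any $h\in\R$ lies between two consecutive points $h_-,h_+$ of $N^{-1}\Z$, and Lemma~\ref{lem:cell}(i) gives
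\[
\EE\|v_N^h-v_N^{h_-}\|_{L^1}\le\EE\int_Q\big(v_N^{h_+}-v_N^{h_-}\big)=\frac1N .
\]
Hence $\EE\|v_N^h-h-V_N\|_{L^1}\le\EE\|v_N-V_N\|_{L^1}+2/N$ for all $h$, and the second assertion follows from the first.

By Lemma~\ref{lem:cell}(ii) and Poincar\'e's inequality, $\|v_N-V_N\|_{L^2}\le\|P_r(v_N-V_N)\|_{L^2}+Cr$ whenever $1/r\in\N$. It is therefore enough to prove that
\begin{equation}\label{eq:goal}
\Var\int_Ev_N\to0\qquad\text{for every measurable }E\subset Q.
\end{equation}

\emph{Step 2: the case $d\ge2$.} For $z\in\Z^d$, let $\pi(z)$ be the nearest point of $\{0,\dots,N-1\}^d$, and assign $\omega_z$ to the cell $N^{-1}(\pi(z)+Q)$. This groups the coordinates into independent variables, one for each cell.

Let $B$ be a dyadic cube of side $r\ge1/N$, and let $\omega,\omega'$ agree on the cells outside $B$. Let $B'$ and $B''$ be the cubes concentric with $B$ of sides $(2r_0+3)r$ and $(2r_0+5)r$. By (I), the two fluxes $a_N(x,\cdot,\cdot,\omega)$ and $a_N(x,\cdot,\cdot,\omega')$ coincide for $x\in Q\setminus\overline{B'}$. Choose $\varphi$ with $0\le\varphi\le1$, $\varphi=0$ on $B'$, $\varphi=1$ outside $B''$, and $|\nabla\varphi|\le C/r$.

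Write $v=v_N(\omega)$ and $v'=v_N(\omega')$. We apply Lemma~\ref{lem:kato} with $X=H^1(Q)$ and $f=-\mu(v-v')$, and then with $v$ and $v'$ exchanged. This gives
\[
\mu\int_Q\varphi\,|v-v'|\le\frac Cr\int_{B''\cap Q}\big(|\nabla v|+|\nabla v'|\big).
\]
Let $e=(v^2+|\nabla v|^2)\mathbf 1_Q$, and define $e'$ in the same way. Adding the contribution of $B''\cap Q$ and using the Cauchy--Schwarz inequality, we get
\[
\|v-v'\|_{L^1(Q)}^2\le Cr^{d-2}\int_{B''}(e+e')\le C\int_B(\mathcal Me+\mathcal Me'),
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. In the last inequality we used $r^{d-2}\le1$. By Lemma~\ref{lem:cell}(ii) and the maximal theorem, $\|\mathcal Me\|_{L^\gamma}\le C$. Thus Lemma~\ref{lem:var} applies to $F_N=\int_Ev_N$, with $G_N=C\mathcal Me$, and yields \eqref{eq:goal}.

\emph{Step 3: the case $d=1$.} Define $b$ by $a(y,s,b(y,s))=q$. Let $Y_{y',y}(s)$ be the value at $y$ of the solution of $Y'=b(\cdot,Y)$ that equals $s$ at $y'$. Then $v_N(x)=N^{-1}Y_{0,Nx}(0)$. Fix $y>0$ and consider the martingale $M_z=\EE[Y_{0,y}(0)\mid\F_z]$, where $\F_z=\sigma(\omega_{z'}:z'\le z)$.

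Let $y_\pm$ be the points of $[0,y]$ nearest to $z\pm(r_0+1)$. By (I), the variable $H=Y_{0,y_-}(0)$ is $\F_{z-1}$-measurable, and the increasing map $Y_{y_+,y}$ is independent of $\F_z$. Moreover $|Y_{0,y_+}(0)-H|\le c:=(2r_0+2)|q|/\lambda$. Hence both $M_z$ and $M_{z-1}$ lie between $m(H-c)$ and $m(H+c)$, where $m(s)=\EE Y_{y_+,y}(s)$. The function $m$ is nondecreasing, and $m(s+1)=m(s)+1$ by (S). So $|M_z-M_{z-1}|\le2c+1$. At most $y+2r_0+1$ increments are nonzero. It follows that $\Var v_N(x)\le C/N$ uniformly in $x\in Q$, which implies \eqref{eq:goal}.
\end{proof}

\subsection{A stationary ergodic counterexample}

For fluxes that do not depend on $s$, stationarity and ergodicity suffice for homogenization. We close by showing that they do not suffice here. As in \cite{Zil}, the medium contains long segments on all scales.

\begin{prop}\label{prop:counter}
There is a stationary, ergodic, uniformly Lipschitz random field $\alpha:\R^2\to[1,3]$ such that, for every $d\ge1$ and almost surely, equation \eqref{eq:E} with $a(y,s,\xi)=\alpha(y_1,s)\xi$ does not homogenize in the sense of Definition~\ref{def:hom}.
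\end{prop}

\begin{proof}
For $k\ge1$ and $\theta\in\{1,2\}$, take independent Poisson processes in $\R^2$ of intensity $4^{-k}$. Each point is the center of a segment of \emph{generation} $k$, with slope $\theta$ and horizontal half-length $2^k$. We keep a segment if no other segment of the same or of a higher generation lies within distance $10$ of it. Distinct kept segments are then more than $10$ apart.

Let $l_S$ be the affine function whose graph contains the segment $S$. Fix a Lipschitz function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$, and set
\[
\alpha(t,s)=2+\sum_{S\text{ kept}}\chi\big(\dist((t,s),S)\big)\sin\big(s-l_S(t)\big).
\]
The terms have disjoint supports, so $\alpha$ is uniformly Lipschitz with values in $[1,3]$. It is stationary and ergodic, being a factor of a marked Poisson process.

The expected number of segments of generation at least $k$ that meet the disc of radius $2^{k+4}$ about the origin is at most $C\sum_{l\ge k}2^{k+l}4^{-l}\le C$. Fix $\theta$ and $\delta\in(0,1)$. With probability at least $\pi\delta^2e^{-C}$ there is exactly one such segment, and it has generation $k$, slope $\theta$, and center within $\delta2^k$ of the origin. This segment is kept.

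Let $R_k$ be the distance from the origin to the nearest center of a kept segment of generation $k$ and slope $\theta$, and let $R=\liminf_k2^{-k}R_k$. By the reverse Fatou lemma, $\PP(R\le\delta)>0$ for every $\delta>0$. The variable $R$ is invariant under translations, hence almost surely constant. Therefore $R=0$ almost surely.

Thus, almost surely and for each $\theta$, there is a sequence of kept segments $S$ of slope $\theta$ and generations $k\to\infty$, with centers at distance $o(2^k)$ from the origin. Let $\eps=2^{-k}$ and $U=(-\frac12,\frac12)^d$. For large $k$, the affine functions
\[
u^\eps_\pm(x)=\eps\Big(l_S\Big(\frac{x_1}\eps\Big)\pm\frac\pi2\Big)
\]
have the constant fluxes $a^\eps[u^\eps_\pm]=(2\pm1)\theta e_1$ in $U$, and they converge to $\theta x_1$. Taking $\theta=1$ with the upper sign and $\theta=2$ with the lower sign, we see that $(x_1,3e_1)$ and $(2x_1,2e_1)$ are both limit pairs. No monotone set contains both $(e_1,3e_1)$ and $(2e_1,2e_1)$.
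\end{proof}

\end{document}
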